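# Every subset of $[2,\omega_1]$ is a set of $\mathcal F$-Borel complexities

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Tychonoff space $X$, let $\operatorname{Compl}(X)$ be the set of $\mathcal F$-Borel complexities that $X$ has in its compactifications. Kovařík proved that every closed interval in $[2,\omega_1]$ is of this form. He asked which sets occur, and conjectured that $\operatorname{Compl}(X)$ is always an interval and always closed. We prove in ZFC that every subset of $[2,\omega_1]$ occurs. This solves the problem completely and refutes both parts of the conjecture.

## 1. Introduction

All spaces are Tychonoff. Let $\mathcal F_0(K)$ be the family of closed subsets of a space $K$. For $0<\alpha<\omega_1$, let $\mathcal F_\alpha(K)$ consist of the countable unions (if $\alpha$ is odd) or the countable intersections (if $\alpha$ is even) of sets from $\bigcup_{\eta<\alpha}\mathcal F_\eta(K)$. Limit ordinals are even. Thus $\mathcal F_1=F_\sigma$ and $\mathcal F_2=F_{\sigma\delta}$. Let $\mathcal F_{\omega_1}(K)$ consist of the sets obtained from closed sets by the Suslin operation.

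For $X\subseteq K$, let $\operatorname{Compl}(X,K)$ be the least $\alpha\le\omega_1$ with $X\in\mathcal F_\alpha(K)$, if there is one. Put
$$\operatorname{Compl}(X)=\{\operatorname{Compl}(X,K): K\text{ is a compactification of }X\}.$$
This set is nonempty exactly when $X$ is $\mathcal K$-analytic, and then $\operatorname{Compl}(X,K)$ is defined for every compactification $K$; see [6] and [5, §1].

### Previous results

Talagrand [7] constructed a space with $\{2,\omega_1\}\subseteq\operatorname{Compl}(X)$. Kovařík [4] obtained spaces with $\{2,\gamma\}\subseteq\operatorname{Compl}(X)\subseteq[2,\gamma]$ for even $\gamma$. In contrast, a hereditarily Lindelöf space has at most one complexity. This is due to Kalenda and Kovařík [3] for $F_{\sigma\delta}$ spaces, and to Holický and Spurný in general (see [5, Proposition 2.5]). We shall use the following known fact [5, Proposition 1.7(3)]:

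> $(*)$ For every $\alpha\le\omega_1$ there is a space $X$ with $\operatorname{Compl}(X)=\{\alpha\}$.

Problem 1.5 of [5] asks which sets $C\subseteq[0,\omega_1]$ have the form $\operatorname{Compl}(X)$. To our knowledge, the best previous result is [5, Theorem 2.2]: *every closed interval in $[2,\omega_1]$ has this form.* Conjecture 2.3 of [5] states that, for $\mathcal K$-analytic $X$, the set $\operatorname{Compl}(X)$ is (i) an interval and (ii) closed in $[0,\omega_1]$.

### New results

**Theorem A.** *A set $C\subseteq[0,\omega_1]$ equals $\operatorname{Compl}(X)$ for some space $X$ if and only if $C=\{0\}$, $C=\{1\}$, or $C\subseteq[2,\omega_1]$.*

For example, the choice $C=\{2,\omega_1\}$ refutes part (i) of the conjecture, and $C=[2,\omega)$ refutes part (ii). Theorem A follows from two constructions.

**Theorem B (gaps).** *For every $\gamma\in[2,\omega_1]$ there is a space $X$ with $\operatorname{Compl}(X)=\{2,\gamma\}$.*

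**Theorem C (unions).** *Let $(X_i)_{i\in I}$ be a nonempty family of spaces with $2\in\operatorname{Compl}(X_i)$ for all $i$. Then there is a space $X$ with $\operatorname{Compl}(X)=\bigcup_{i\in I}\operatorname{Compl}(X_i)$.*

Section 2 proves Theorem C and deduces Theorem A. Sections 3–5 prove Theorem B. The two lemmas of Section 3 are variants of arguments of Talagrand and Kovařík, and we include their proofs.

### Standard facts

We use the following facts; see [1] for compactifications, and [2] for the facts on stationary sets used later.

**(P1)** The classes $\mathcal F_\alpha$ increase with $\alpha$. They are preserved by finite unions, finite intersections and continuous preimages. If $K'$ is closed in $K$, then $\mathcal F_\alpha(K')\subseteq\mathcal F_\alpha(K)$. Consequently, if $X\subseteq K$ is a union of finitely many relatively closed sets $X_i$, then $X\in\mathcal F_\alpha(K)$ if and only if $X_i\in\mathcal F_\alpha(\operatorname{cl}_KX_i)$ for all $i$.

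**(P2)** If $K$ is a compactification of $X$, the canonical map $q:\beta X\to K$ satisfies $q^{-1}(x)=\{x\}$ for $x\in X$.

**(P3)** If $U$ is clopen in $X$, then $\overline U$ is clopen in $\beta X$, and $\overline U\cap\overline S=\overline{U\cap S}$ for all $S\subseteq X$. If $X$ is normal, then disjoint closed sets have disjoint closures in $\beta X$, and $\overline Y=\beta Y$ for every closed $Y\subseteq X$.

If $0\in\operatorname{Compl}(X)$, then $X$ is compact and $\operatorname{Compl}(X)=\{0\}$. If $1\in\operatorname{Compl}(X)$, then $X$ is $\sigma$-compact and not compact, so $\operatorname{Compl}(X)=\{1\}$. This proves the "only if" part of Theorem A.

## 2. Unions, and the deduction of Theorem A

**Proof of Theorem C.** Put
$$L=\bigoplus_{i\in I}\beta X_i,\qquad R=\beta L\setminus L,\qquad X=R\cup\bigcup_{i\in I}X_i\subseteq\beta L.$$
Every bounded continuous function on the dense subspace $\bigoplus_iX_i$ extends to $\beta L$. Hence $\beta X=\beta L$.

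By (P1) and (P2) we can write $X_i=\bigcap_m\bigcup_nF_{i,m,n}$ with $F_{i,m,n}$ closed in $\beta X_i$. The sets $R\cup\bigcup_iF_{i,m,n}$ are closed in $\beta L$, and
$$X=\bigcap_m\bigcup_n\Big(R\cup\bigcup_iF_{i,m,n}\Big).$$
For finite $J\subseteq I$, let $L_J=\bigcup_{i\in J}\beta X_i$. This set is clopen in $\beta L$, and the last formula gives
$$X\setminus L_J\in\mathcal F_2(\beta L\setminus L_J).\tag{1}$$

If $K_i$ is a compactification of $X_i$, then $K_i\oplus(\beta L\setminus L_{\{i\}})$ is a compactification of $X$. By (1) and (P1), the complexity of $X$ in it is $\operatorname{Compl}(X_i,K_i)$, since that number is at least $2$. So $\operatorname{Compl}(X_i)\subseteq\operatorname{Compl}(X)$.

Conversely, let $K$ be a compactification of $X$, with canonical map $q:\beta L\to K$. We claim that $q$ is injective on $\beta L\setminus L_J$ for some finite nonempty $J$.

Suppose not. By (P2), every fibre of $q$ with more than one point lies in $L$. So we can recursively choose pairs $p_n\ne p'_n$ in $L$ with $q(p_n)=q(p'_n)$, such that no summand of $L$ meets two of the pairs. There is then a continuous $h:L\to[0,1]$ with $h(p_n)=0$ and $h(p'_n)=1$ for all $n$. Let $p,p'\in\beta L$ be the limits of the two sequences along one free ultrafilter on $\omega$. The extension of $h$ shows that $p\ne p'$. But $p,p'\in R\subseteq X$ and $q(p)=q(p')$, a contradiction.

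Fix $J$ as in the claim. Then $q$ maps $\beta L\setminus L_J$ homeomorphically onto $\operatorname{cl}_K(X\setminus L_J)$. By (1) and (P1),
$$\operatorname{Compl}(X,K)=\max_{i\in J}\operatorname{Compl}(X_i,\operatorname{cl}_KX_i)\in\bigcup_{i\in I}\operatorname{Compl}(X_i).\qquad\square$$

**Proof of Theorem A from Theorems B and C.** The sets $\emptyset$, $\{0\}$ and $\{1\}$ are realized by an uncountable discrete space, a point and $\omega$, respectively. Let $\emptyset\ne C\subseteq[2,\omega_1]$ and $\alpha=\min C$. Theorems B and C give a space $X'$ with $\operatorname{Compl}(X')=C\cup\{2\}$. By $(*)$ there is $X''$ with $\operatorname{Compl}(X'')=\{\alpha\}$. By (P1),
$$\operatorname{Compl}(X'\oplus X'')=\{\max(\eta,\alpha):\eta\in C\cup\{2\}\}=C.\qquad\square$$

## 3. Trees

Let $P=\omega^\omega$. For $s\in\omega^{<\omega}$, let $N_s=\{\sigma\in P:s\subseteq\sigma\}$. A *tree* is a subset of $\omega^{<\omega}$, possibly empty, that is closed under initial segments. For a tree $T$ put
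$$T'=\{s\in T: s\text{ has arbitrarily long extensions in }T\}.$$
Define the iterates $T^{(\xi)}$ as usual, with $T^{(0)}=T$ and intersections at limit stages. By induction on $\xi$:

- $(T\cup U)^{(\xi)}=T^{(\xi)}\cup U^{(\xi)}$;
- whether $s\in T^{(\xi)}$ depends only on $\{t\in T:t\supseteq s\}$;
- every infinite branch of $T$ is a branch of $T^{(\xi)}$.

Each countable ordinal has the form $2\xi$ or $2\xi+1$, where $2\xi$ is the ordinal product $2\cdot\xi$. Define
$$\mathcal T_{2\xi}=\{T:T^{(\xi)}=\emptyset\},\qquad \mathcal T_{2\xi+1}=\{T:T^{(\xi)}\subseteq\{\langle\rangle\}\}\qquad(\xi<\omega_1),$$
and let $\mathcal T_{\omega_1}$ be the class of all well-founded trees. The classes $\mathcal T_\gamma$ increase with $\gamma$ and consist of well-founded trees. Each is closed under subtrees and finite unions.

The first lemma is a variant of the criterion in [5, §6.3].

**Lemma 1.** *Let $E_s$, $s\in\omega^{<\omega}$, be closed subsets of a space $K$, with $E_t\subseteq E_s$ whenever $s\subseteq t$. Put $T_y=\{s:y\in E_s\}$. Then $\{y\in K:T_y\notin\mathcal T_\gamma\}\in\mathcal F_\gamma(K)$ for every $\gamma\le\omega_1$.*

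*Proof.* Let $E_s^\xi=\{y:s\in T_y^{(\xi)}\}$. Then $E^0_s=E_s$,
$$E_s^{\xi+1}=\bigcap_n\bigcup\{E_t^\xi:t\supseteq s,\ |t|\ge n\},$$
and $E^\xi_s=\bigcap_{\eta<\xi}E_s^\eta$ for limit $\xi$. So $E^\xi_s\in\mathcal F_{2\xi}(K)$. The set in the lemma is $E^\xi_{\langle\rangle}$ if $\gamma=2\xi$. It is $\bigcup_mE^\xi_{\langle m\rangle}$ if $\gamma=2\xi+1$, and $\bigcup_{\sigma\in P}\bigcap_nE_{\sigma|n}$ if $\gamma=\omega_1$. $\square$

For $g:\omega\to P$, let $T(g)$ be the tree $\{s:g^{-1}(N_s)\text{ is infinite}\}$. Put
$$G_\gamma=\{g:\omega\to P:\ g\text{ is injective and }T(g)\in\mathcal T_\gamma\}.$$
For $g\in G_\gamma$ the tree $T(g)$ is well-founded, so the range of $g$ is closed and discrete in $P$.

The second lemma is Talagrand's Baire category argument [7], with ranks counted as in [5, §7.3].

**Lemma 2.** *Let $\alpha<\gamma\le\omega_1$ and $Z\in\mathcal F_\alpha(K)$. There is a countable family $\mathcal L$ of closed subsets of $K$ with the following property. For every map $j:P\to Z$, continuous or not, and every partition $(c_n)_{n\in\omega}$ of $\omega$, there are $g\in G_\gamma$ and $L_n\in\mathcal L$ such that*
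$$\bigcap_nL_n\subseteq Z\qquad\text{and}\qquad j(g(k))\in L_n\ \text{ whenever }k\in c_n.$$

*Proof.* For a family $\mathcal L$ of closed sets, define $\mathcal L_\eta$ in the same way as $\mathcal F_\eta$, starting from $\mathcal L_0=\mathcal L$. Choose a countable $\mathcal L$ with $Z\in\mathcal L_\alpha$. Fix $j$ and $(c_n)$.

Call $S\subseteq K$ *large at $s$* if $j^{-1}(S)\cap N_t$ is nonmeagre for every $t\supseteq s$. If a countable union is large at $s$, then one of its terms is large at some $t\supseteq s$. Indeed, otherwise the preimage of each term would be meagre in a dense open subset of $N_s$, and hence in $N_s$.

*Claim.* If $S\in\mathcal L_{2\xi}$ is large at $s$, then there are $L_n\in\mathcal L$ and $s_n\supseteq s$ ($n\in\omega$) such that $L_n$ is large at $s_n$, $\bigcap_nL_n\subseteq S$, and the tree $T$ generated by the $s_n$ satisfies $T^{(\xi)}\subseteq\{t:t\subseteq s\}$.

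For $\xi=0$ take $L_n=S$ and $s_n=s$. For $\xi>0$ write $S=\bigcap_m\bigcup_kS_{m,k}$, where $S_{m,k}\in\mathcal L_{2\xi_m}$ and $\xi_m<\xi$. For each $m$, some $S_{m,k_m}$ is large at some $t_m\supseteq s^\frown m$. Apply the induction hypothesis to it, and let $T_m$ be the resulting tree. Then $T_m^{(\xi_m)}$ is finite, so $T_m^{(\xi)}=\emptyset$.

Collect the pairs obtained for all $m$ into one sequence $(L_n,s_n)$. Then $\bigcap_nL_n\subseteq\bigcap_mS_{m,k_m}\subseteq S$. Every node of $T=\bigcup_mT_m$ is an initial segment of $s$ or extends some $s^\frown m$. On the extensions of $s^\frown m$, the trees $T$ and $T_m$ agree, so none of these extensions lies in $T^{(\xi)}$. This proves the claim.

The set $Z$ is large at $\langle\rangle$. If $\alpha=2\xi$, apply the claim to $Z$ and $\langle\rangle$. If $\alpha=2\xi+1$, apply it to a subset of $Z$ that belongs to $\mathcal L_{2\xi}$ and is large at some $s$; then $T^{(\xi)}$ is finite. In both cases $T\in\mathcal T_{\alpha+1}\subseteq\mathcal T_\gamma$.

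Now choose pairwise distinct points
$$g(k)\in j^{-1}(L_n)\cap N_{s_n{}^\frown k}\qquad(k\in c_n).$$
Suppose that $t\notin T$ and $t\subseteq g(k)$, where $k\in c_n$. Then $s_n{}^\frown k\subseteq t$, so $k$ is an entry of $t$. For fixed $t$ this happens for only finitely many $k$. Hence $T(g)\subseteq T$ and $g\in G_\gamma$. $\square$

## 4. The space

Fix $\gamma\in[2,\omega_1]$. Put $G=G_\gamma$ and $\kappa=\mathfrak c^+$. Then $|G|\le\mathfrak c$, and $\kappa\ge\omega_2$ is regular.

We obtain $X$ by attaching $Q\times P$, with $Q$ compact, to a $\sigma$-compact space $Y=(D\times\omega)\cup\{\infty\}$. Each point of $D$ has a level below $\kappa$. A compactification of $X$ arises by identifying points of $\beta X\setminus X$, and only the identifications inside $\beta Y$ will matter. Identifications at boundedly many levels leave $X$ an $F_{\sigma\delta}$ set. Sufficiently large identifications at unboundedly many levels force, by passing to limits, an identification for *every* $g\in G$. The complexity then jumps to $\gamma$.

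### 4.1. The spaces $D$ and $Y$

Choose pairwise disjoint stationary sets $S_g\subseteq\{\delta<\kappa:\operatorname{cf}\delta=\omega_1\}$, for $g\in G$. For $A\subseteq\kappa$, let $\operatorname{cl}A$ be its closure in the order topology, and put
$$\lambda(A)=\{g\in G:S_g\cap\operatorname{cl}A\ne\emptyset\}.$$
Let $\mathcal I$ be the ideal of bounded sets $A\subseteq\kappa$ for which $\lambda(A)$ is finite. It contains all singletons.

In the Stone space of all ultrafilters on the set $\kappa$, let $\widehat A$ be the compact open set of ultrafilters containing $A$. Define the locally compact space
$$D=\bigcup_{A\in\mathcal I}\widehat A.$$
Each $d\in D$ converges in the order topology to an ordinal $\ell(d)<\kappa$, its *level*. On $\widehat A$, the map $\ell$ is the Čech–Stone extension of the inclusion of the discrete set $A$ into $\operatorname{cl}A$. So $\ell$ is continuous. Put
$$D^{>\xi}=\{d\in D:\ell(d)>\xi\}=\{d\in D:(\xi,\kappa)\in d\},\qquad D_g=\operatorname{cl}_D\ell^{-1}(S_g).$$
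The sets $D^{>\xi}$ are clopen. Since $\widehat A$ is open and $\ell(\widehat A)\subseteq\operatorname{cl}A$,
$$\widehat A\cap D_g=\emptyset\qquad\text{for }A\in\mathcal I,\ g\notin\lambda(A).\tag{2}$$

**Lemma 3.** *Let $\Xi\subseteq\kappa$ be unbounded. For $\xi\in\Xi$, let $A_\xi\in\mathcal I$ be a subset of $(\xi,\kappa)$. Let $g\in G$ and $\zeta<\kappa$. Then there is an increasing sequence $(\xi_i)_{i<\omega_1}$ in $\Xi$, with supremum $\delta\in S_g$ greater than $\zeta$, such that $A=\bigcup_iA_{\xi_i}$ is a subset of $\delta$ and belongs to $\mathcal I$.*

*Proof.* The set $G$ has at most $\mathfrak c$ finite subsets. Shrinking $\Xi$, we may assume that $\lambda(A_\xi)=\lambda_0$ for all $\xi\in\Xi$. For a closed unbounded set of $\delta<\kappa$, the set $\Xi\cap\delta$ is cofinal in $\delta$ and $A_\xi\subseteq\delta$ for all $\xi\in\Xi\cap\delta$. Choose such a $\delta\in S_g$ above $\zeta$, and an increasing cofinal sequence $(\xi_i)_{i<\omega_1}$ in $\Xi\cap\delta$.

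Let $\varepsilon<\delta$ be a point of $\operatorname{cl}A$ of cofinality $\omega_1$. Only countably many $A_{\xi_i}$ meet $[0,\varepsilon]$, and a countable intersection of neighbourhoods of $\varepsilon$ is a neighbourhood of $\varepsilon$. So $\varepsilon\in\operatorname{cl}A_{\xi_i}$ for some $i$. Therefore $\lambda(A)\subseteq\lambda_0\cup\{g\}$. $\square$

Let $Y^+=(D\times(\omega+1))\cup\{\infty\}$ be the one-point compactification of $D\times(\omega+1)$. Let $Y$ be its dense subspace
$$Y=(D\times\omega)\cup\{\infty\}.$$
It is the union of the compact sets $Y_n=(D\times\{k:k<n\})\cup\{\infty\}$. The sets $\widehat A\times\omega$, $A\in\mathcal I$, are clopen in $Y$, and their complements form a neighbourhood base at $\infty$.

### 4.2. The compact space $Q$

Let $M$ be the one-point compactification of the topological sum $\bigoplus_{g\in G}(\{g\}\times D_g)$, with added point $*$. Put
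$$Q=M^\kappa,\qquad Q_\zeta=\{x\in Q:x(\xi)=*\text{ for all }\xi<\zeta\}\quad(\zeta<\kappa).$$

**Lemma 4.** *For every countable family $\mathcal C$ of closed subsets of $Q$ there are $x\in Q$ and $\zeta<\kappa$ such that every member of $\mathcal C$ containing $x$ contains $Q_\zeta$.*

*Proof.* Choose $\zeta$ so that every member of $\mathcal C$ that contains some $Q_\eta$ contains $Q_\zeta$. List the remaining members as $F_0,F_1,\dots$, padding with empty sets if necessary. It suffices to find $x\notin\bigcup_nF_n$.

For $n\in\omega$ and $\eta<\kappa$, pick $x_{n,\eta}\in Q_\eta\setminus F_n$. Pick also a finite set $a_{n,\eta}\subseteq\kappa$ such that no point of $F_n$ agrees with $x_{n,\eta}$ on $a_{n,\eta}$. By Fodor's lemma, applied for each $n$, there is $\theta<\kappa$ such that for every $n$ the inclusion $a_{n,\eta}\cap\eta\subseteq\theta$ holds for unboundedly many $\eta$.

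Recursively choose such ordinals $\eta_n\ge\theta$, with $\eta_n$ greater than all elements of $a_{m,\eta_m}$ for $m<n$. The sets $b_n=a_{n,\eta_n}\setminus\theta\subseteq[\eta_n,\kappa)$ are pairwise disjoint. Let $x$ agree with $x_{n,\eta_n}$ on $b_n$ for each $n$, and let $x$ equal $*$ elsewhere. Both $x$ and $x_{n,\eta_n}$ equal $*$ below $\theta$, so they agree on all of $a_{n,\eta_n}$. Hence $x\notin F_n$. $\square$

Define $e:M\to Q$ by letting $e(*)$ be constantly $*$ and
$$e(g,d)(\xi)=\begin{cases}(g,d)&\text{if }\ell(d)\le\xi,\\ *&\text{if }\ell(d)>\xi.\end{cases}$$
Each coordinate of $e$ is continuous off $*$, because $D^{>\xi}$ is clopen. It is continuous at $*$, because it sends each point to itself or to $*$. As $e$ is injective, it is an embedding. Note that $e(g,d)\in Q_\zeta$ when $\ell(d)\ge\zeta$.

### 4.3. The space $X$

Put $W=Q\times P$ and
$$B=(\{e(*)\}\times P)\ \cup\ \{(e(g,d),g(k)):g\in G,\ d\in D_g,\ k\in\omega\}.$$
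Each $g$ has closed range, so $B$ is closed in $e(M)\times P$ and hence in $W$. Define $f:B\to Y$ by
$$f(e(*),\sigma)=\infty,\qquad f(e(g,d),g(k))=(d,k).$$
At points of the second kind, $f$ is well defined and continuous because each $g$ is injective with discrete range. For $A\in\mathcal I$, (2) shows that $f^{-1}(\widehat A\times\omega)$ is contained in
$$e\Big(\bigcup_{g\in\lambda(A)}\{g\}\times(D_g\cap\widehat A)\Big)\times P.$$
This set is closed and misses $\{e(*)\}\times P$. So $f$ is also continuous at points of the first kind.

Let $X=W\cup_fY$ be the adjunction space, that is, the quotient of $W\oplus Y$ that identifies each $b\in B$ with $f(b)$. Let $\varphi:W\to X$ be the natural map. Then $Y$ is a closed subspace of $X$, $\varphi|B=f$, and $\varphi$ maps $W\setminus B$ bijectively onto $X\setminus Y$. A function $h$ on $X$ is continuous if and only if $h|Y$ and $h\circ\varphi$ are continuous.

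The spaces $W$ and $Y$ are Lindelöf, hence normal. Points of $X$ are closed, and $X$ is normal by the usual argument. Given disjoint closed sets $F_0,F_1\subseteq X$, take a continuous $h:Y\to[0,1]$ equal to $i$ on $F_i\cap Y$. By Tietze's theorem, extend to $W$ the function equal to $h\circ f$ on $B$ and to $i$ on $\varphi^{-1}(F_i)$. Together with $h$, this gives a continuous function on $X$ separating $F_0$ from $F_1$.

From now on, a bar denotes closure in $\beta X$ for subsets of $X$, and closure in $\beta W$ for subsets of $W$. Let $\Phi:\beta W\to\beta X$ be the extension of $\varphi$.

**Lemma 5.**

(a) *If $F\subseteq W$ is closed, then $\overline{\varphi(F)}\cap\overline Y=\overline{f(F\cap B)}$.*

(b) *If $p\in\beta W\setminus(W\cup\overline B)$, then $\Phi(p)\notin X$.*

*Proof.* (a) The inclusion $\supseteq$ is clear. Let $p\in\overline Y\setminus\overline{f(F\cap B)}$. Take a continuous $h:\overline Y\to[0,1]$ with $h(p)=1$ that vanishes on $f(F\cap B)$. The function equal to $h\circ f$ on $B$ and to $0$ on $F$ is continuous on the closed set $B\cup F$, so it extends to $W$. We obtain a continuous function $X\to[0,1]$ that equals $h$ on $Y$ and vanishes on $\varphi(F)$. Its extension to $\beta X$ equals $1$ at $p$. So $p\notin\overline{\varphi(F)}$.

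(b) Let $x\in X$. The set $\varphi^{-1}(x)\setminus B$ has at most one point. So there is a continuous $h:\beta W\to[0,1]$ with $h(p)=1$ that vanishes on $B\cup\varphi^{-1}(x)$. It induces a continuous $h':\beta X\to[0,1]$ with $h'|Y=0$ and $h'\circ\Phi=h$. Then $h'(x)=0$ and $h'(\Phi(p))=1$. $\square$

By (P3), $\overline Y=\beta Y$. Put $Y^*=\overline Y\setminus Y\subseteq\beta X\setminus X$, and for $A\in\mathcal I$ put
$$Y_A^*=\overline{\widehat A\times\omega}\setminus Y.$$
Since $\widehat A\times\omega$ is locally compact and clopen in $Y$, the set $Y^*_A$ is compact and relatively open in $Y^*$. These sets cover $Y^*$, by the description of the neighbourhoods of $\infty$. As $\mathcal I$ is an ideal,
$$\text{every compact subset of }Y^*\text{ is contained in some }Y_A^*.\tag{3}$$
For $p\in Y^*$ define
$$\rho(p)=\{c\subseteq\omega:p\in\overline{D\times c}\}.$$
If $p\in Y_A^*$, then (P3), applied in $\beta Y$, shows that $c\in\rho(p)$ if and only if $p\in\overline{\widehat A\times c}$. The sets $\widehat A\times c$ are clopen in $Y$, and they are compact for finite $c$. So $\rho(p)$ is a free ultrafilter on $\omega$.

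## 5. The compactifications of $X$

Fix an arbitrary compactification $K$ of $X$, with canonical map $q:\beta X\to K$. Put
$$E_s=\operatorname{cl}_K\varphi(Q\times N_s)=q\big(\overline{\varphi(Q\times N_s)}\big).$$
As $Q$ is compact, every neighbourhood of $Q\times\{\sigma\}$ in $W$ contains some $Q\times N_{\sigma|n}$. Hence, for $\sigma\in P$,
$$\bigcap_n\overline{Q\times N_{\sigma|n}}=Q\times\{\sigma\},\qquad\bigcap_nE_{\sigma|n}=\varphi(Q\times\{\sigma\})\subseteq X.\tag{4}$$

### 5.1. The upper bound

We first show that only fibres contained in $Y^*$ matter. As in [3], we remove countably many unwanted parts of the remainder by means of $F_\sigma$ sets.

**Lemma 6.** *There is $H\in\mathcal F_2(K)$ containing $X$ such that, for every $y\in H\setminus X$, the fibre $q^{-1}(y)$ is contained in some $Y_A^*$.*

*Proof.* Let $U_s=\overline{Q\times N_s}$, a clopen subset of $\beta W$, and let $Z_s=U_s\setminus\bigcup_mU_{s^\frown m}$. The sets $Z_s$ are compact and disjoint from $W$. By (4), they cover $\beta W\setminus W$.

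We show that $Z_s\setminus\overline B$ is countably compact. Let $(p_n)$ be a sequence in it. Choose a closed neighbourhood $V_n$ of $p_n$ in $\beta W$ with
$$V_n\subseteq U_s\setminus\Big(\overline B\cup\bigcup_{m<n}U_{s^\frown m}\Big).$$
The sets $V_n\cap W$ form a locally finite family in $W$. So their union $F$ is closed in $W$, and it is disjoint from $B$. By normality, $\overline F\cap\overline B=\emptyset$. Thus all $p_n$ lie in the compact subset $\overline F\cap Z_s$ of $Z_s\setminus\overline B$.

It follows that $R_s=q(\Phi(Z_s\setminus\overline B))$ is countably compact. It is disjoint from $X$ by Lemma 5(b) and (P2). By (4), for each $\sigma\in P$ there is therefore an $n$ with $E_{\sigma|n}\cap R_s=\emptyset$. So the $\sigma$-compact set
$$H_s=Y\cup\bigcup\{E_t:E_t\cap R_s=\emptyset\}$$
contains $X$ and misses $R_s$. Put $H=\bigcap_sH_s$.

Let $y\in K\setminus X$, and suppose that some $r\in q^{-1}(y)$ lies outside $\overline Y$. Since $\beta X=\overline Y\cup\Phi(\beta W)$, we have $r=\Phi(p)$ for some $p$. Here $p\notin W$ because $r\notin X$, and $p\notin\overline B$ because $\Phi(\overline B)\subseteq\overline Y$. So $y\in R_s$ for some $s$, and $y\notin H$. Thus $q^{-1}(y)\subseteq Y^*$ for all $y\in H\setminus X$. Now apply (3). $\square$

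**Lemma 7.** $X\in\mathcal F_\gamma(K)$.

*Proof.* Let $T_y=\{s:y\in E_s\}$. By Lemma 1 and (P1), it suffices to prove that
$$X=H\cap\big(Y\cup\{y\in K:T_y\notin\mathcal T_\gamma\}\big).$$
The inclusion $\subseteq$ holds because $T_y$ has an infinite branch for $y\in\varphi(W)$.

For the converse, let $y\in H\setminus X$, and choose $A\in\mathcal I$ with $q^{-1}(y)\subseteq Y_A^*$. Let $s\in T_y$. By Lemma 5(a), some $p\in q^{-1}(y)$ lies in the closure of
$$f\big(B\cap(Q\times N_s)\big)=\{\infty\}\cup\bigcup_{g\in G}D_g\times g^{-1}(N_s).$$
By (P3), we may intersect this set with $\widehat A\times\omega$ and still have $p$ in the closure. By (2), only the finitely many terms with $g\in\lambda(A)$ then remain. So $g^{-1}(N_s)\in\rho(p)$ for some $g\in\lambda(A)$. In particular, $s\in T(g)$. Hence $T_y\subseteq\bigcup_{g\in\lambda(A)}T(g)$, and $T_y\in\mathcal T_\gamma$. $\square$

### 5.2. The dichotomy

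For $y\in K\setminus X$ and $\xi<\kappa$ put
$$\mathcal U_\xi(y)=\big\{\rho(p):p\in q^{-1}(y)\cap\overline{D^{>\xi}\times\omega}\big\}.$$
Call $K$ *tame* if there is $\xi<\kappa$ such that $\mathcal U_\xi(y)$ is finite for every $y\in K\setminus X$.

**Lemma 8.** *If $K$ is tame, then $X\in\mathcal F_2(K)$.*

*Proof.* Let $\xi$ witness tameness. For $g\in G$ and $n\in\omega$, consider the closed set
$$P_{g,n}=P\setminus\bigcup_{k\ge n}N_{g(k)|k}.$$
If $g(k)\in P_{g,n}$, then $k<n$. Also $\bigcup_nP_{g,n}=P$, because a point lying in infinitely many of the sets $N_{g(k)|k}$ would be a branch of $T(g)$. Put
$$C_n=W\setminus\bigcup_{g\in G}\Big(\{x\in Q:x(\xi)\in\{g\}\times D_g\}\times(P\setminus P_{g,n})\Big).$$
These sets are closed. They cover $W$, since $x(\xi)\in\{g\}\times D_g$ holds for at most one $g$. If $(e(g,d),g(k))\in C_n$ and $\ell(d)\le\xi$, then $g(k)\in P_{g,n}$, so $k<n$. Writing $C_{s,n}=C_n\cap(Q\times N_s)$, we get
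$$f(B\cap C_{s,n})\subseteq Y_n\cup\bigcup_{g\in G}(D_g\cap D^{>\xi})\times g^{-1}(N_s).\tag{5}$$

Let $E_{s,n}=\operatorname{cl}_K\varphi(C_{s,n})$. We claim that
$$X=H\cap\bigcap_m\Big(Y\cup\bigcup\{E_{s,n}:|s|=m,\ n\in\omega\}\Big).\tag{6}$$
The right side is an $F_{\sigma\delta}$ set containing $X$.

Let $y\in H\setminus X$, and choose $A\in\mathcal I$ with $q^{-1}(y)\subseteq Y_A^*$. Suppose that $y\in E_{s,n}$. By Lemma 5(a), some $p\in q^{-1}(y)$ lies in the closure of the right side of (5). The set $Y_n$ is compact and does not contain $p$. So, using (P3) and (2) as in Lemma 7, we find $g\in\lambda(A)$ with $p\in\overline{D^{>\xi}\times g^{-1}(N_s)}$. Thus
$$g^{-1}(N_s)\in u\qquad\text{for some }(g,u)\in\lambda(A)\times\mathcal U_\xi(y).$$
There are finitely many such pairs $(g,u)$. For each of them, $\{s:g^{-1}(N_s)\in u\}$ is a chain in the well-founded tree $T(g)$, so it is finite. Hence $y\in\bigcup_nE_{s,n}$ for only finitely many $s$, and $y$ does not belong to the right side of (6). $\square$

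**Lemma 9.** *If $K$ is not tame, then $X\notin\mathcal F_\alpha(K)$ for every $\alpha<\gamma$.*

*Proof.* Suppose that $K$ is not tame and that $X\in\mathcal F_\alpha(K)$ with $\alpha<\gamma$.

*Step 1: a single partition works at unboundedly many levels.* For each $\xi<\kappa$, choose $y_\xi\in K\setminus X$ with $\mathcal U_\xi(y_\xi)$ infinite. There is a partition $(c_n^\xi)_{n\in\omega}$ of $\omega$ such that each piece belongs to some member of $\mathcal U_\xi(y_\xi)$. Indeed, a set belonging to infinitely many members splits into one part belonging to at least one member and another part belonging to infinitely many. Iterate this splitting, and add any leftover integers to the first piece.

There are only $\mathfrak c$ partitions of $\omega$. So there are an unbounded $\Xi\subseteq\kappa$ and a partition $(c_n)$ with $c_n^\xi=c_n$ for all $\xi\in\Xi$ and all $n$. For $\xi\in\Xi$ choose
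$$p_{\xi,n}\in q^{-1}(y_\xi)\cap\overline{D^{>\xi}\times\omega}\qquad\text{with }c_n\in\rho(p_{\xi,n}).$$
By (3), the compact set $q^{-1}(y_\xi)\cap\overline Y$ lies in $Y^*_{A'_\xi}$ for some $A'_\xi\in\mathcal I$. Put $A_\xi=A'_\xi\cap(\xi,\kappa)$. By (P3),
$$p_{\xi,n}\in\overline{\widehat{A_\xi}\times c_n}\qquad(\xi\in\Xi,\ n\in\omega).\tag{7}$$

*Step 2: the choice of $g$.* Let $\mathcal L$ be given by Lemma 2 for $Z=X$. For each $\sigma\in P$, apply Lemma 4 to the closed sets $\{x\in Q:\varphi(x,\sigma)\in L\}$, $L\in\mathcal L$. We get $x_\sigma\in Q$ and $\zeta_\sigma<\kappa$ such that, for all $L\in\mathcal L$,
$$\varphi(x_\sigma,\sigma)\in L\ \Longrightarrow\ \varphi(Q_{\zeta_\sigma}\times\{\sigma\})\subseteq L.$$
Apply Lemma 2 to the map $j(\sigma)=\varphi(x_\sigma,\sigma)$ and the partition $(c_n)$. It gives $g\in G$ and $L_n\in\mathcal L$ with $\bigcap_nL_n\subseteq X$ and $j(g(k))\in L_n$ for $k\in c_n$.

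Let $\zeta=\sup_k\zeta_{g(k)}<\kappa$. If $d\in D_g\cap D^{>\zeta}$, then $e(g,d)\in Q_\zeta$. For $k\in c_n$ it follows that $(d,k)=\varphi(e(g,d),g(k))\in L_n$. Thus
$$(D_g\cap D^{>\zeta})\times c_n\subseteq L_n\qquad(n\in\omega).\tag{8}$$

*Step 3: passing to the limit.* Apply Lemma 3 to $(A_\xi)_{\xi\in\Xi}$, $g$ and $\zeta$. It gives $(\xi_i)_{i<\omega_1}$, an ordinal $\delta\in S_g$ above $\zeta$, and a set $A\in\mathcal I$ with $A\subseteq\delta$. Let $\mathcal V$ be an ultrafilter on $\omega_1$ containing all final segments, and put
$$p_n=\lim_{i\to\mathcal V}p_{\xi_i,n},\qquad y=\lim_{i\to\mathcal V}y_{\xi_i}.$$
Then $q(p_n)=y$ for all $n$. All the points $p_{\xi_i,n}$ lie in the compact set $Y^*_A$. So $p_n\in Y_A^*$, and $y\notin X$ by (P2).

Let $\Delta=\ell^{-1}(\delta)\subseteq D_g\cap D^{>\zeta}$. We claim that $p_n\in\overline{\Delta\times c_n}$ for every $n$.

Otherwise, some closed neighbourhood $V$ of $p_n$ in $\beta X$ misses $\Delta\times c_n$. We have $\ell\le\delta$ on $\widehat A$. So for each $k\in c_n$, the map $\ell$ sends the compact set $\{d\in\widehat A:(d,k)\in V\}$ onto a compact, and hence bounded, subset of $[0,\delta)$. Since $\operatorname{cf}\delta=\omega_1$, a single $\eta<\delta$ bounds all these countably many sets.

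If $\xi_i\ge\eta$, then $\ell>\eta$ on $\widehat{A_{\xi_i}}$, so $V$ misses $\widehat{A_{\xi_i}}\times c_n$. By (7), the point $p_{\xi_i,n}$ then lies outside the interior of $V$. This holds for a final segment of indices $i$, contradicting the definition of $p_n$. The claim follows.

Each $L_n$ is closed in $K$, so the claim and (8) give $y=q(p_n)\in L_n$ for every $n$. Hence $y\in\bigcap_nL_n\subseteq X$, a contradiction. $\square$

### 5.3. Proof of Theorem B

The compactification $\beta X$ is tame, since its fibres are singletons. We now construct one that is not tame.

Let $\pi:\overline Y=\beta Y\to Y^+$ be the canonical map. Identify two points of $\beta X$ if they are equal, or if both lie in $\overline Y$ and have the same image under $\pi$. This is a closed equivalence relation, so the quotient $K$ is compact Hausdorff. By (P2) for $Y$, the class of every point of $X$ is a singleton. The quotient map $q$ is closed, so it embeds $X$ densely in $K$.

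Given $\xi<\kappa$, choose $d\in D^{>\xi}$. For each free ultrafilter $u$ on $\omega$, let $p_u=\lim_{k\to u}(d,k)$ in $\overline Y$. Then $\pi(p_u)=(d,\omega)$ and $\rho(p_u)=u$. So all the points $p_u$ have the same image $y\in K\setminus X$, and $\mathcal U_\xi(y)$ is infinite. Hence $K$ is not tame.

By Lemmas 7 and 9, the complexity of $X$ in every non-tame compactification is exactly $\gamma$. Since such a compactification exists and $\gamma\ge2$, the space $X$ is not $\sigma$-compact. By Lemma 8, its complexity in every tame compactification is therefore exactly $2$. Thus $\operatorname{Compl}(X)=\{2,\gamma\}$. This proves Theorem B, and with it Theorem A. $\square$

## References

1. R. Engelking, *General Topology*, Heldermann, Berlin, 1989.
2. T. Jech, *Set Theory*, third edition, Springer, Berlin, 2003.
3. O. Kalenda and V. Kovařík, Absolute $F_{\sigma\delta}$ spaces, *Topology Appl.* 233 (2018), 44–51.
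4. V. Kovařík, Absolute $\mathcal F$-Borel classes, *Fund. Math.* (2018); arXiv:1607.03826.
5. V. Kovařík, Complexities and representations of $\mathcal F$-Borel spaces, *Dissertationes Math.* 540 (2019), 1–69. Statement numbers refer to arXiv:1804.08367.
6. C. A. Rogers and J. E. Jayne, $K$-analytic sets, in *Analytic Sets*, Academic Press, London, 1980.
7. M. Talagrand, Choquet simplexes whose set of extreme points is $K$-analytic, *Ann. Inst. Fourier (Grenoble)* 35 (1985), no. 3, 195–206.
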